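\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=20mm,bottom=20mm,textwidth=165mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vac}{|0\rangle}
\newcommand{\covac}{\langle 0|}

\title{The center of deformed $W$-algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

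\begin{abstract}
Bouwknegt and Pilch found the center of the deformed Virasoro algebra when $q$ is a root of unity. We solve this problem for the deformed $W$-algebra of $\mathfrak{sl}_N$ for every $N$. If $q$ has order $l$ and $t$ is not a root of unity, the center is a Frobenius image of the classical Frenkel--Reshetikhin algebra with parameter $t^l$. We also compute the determinant of restricted Verma modules, and the irreducible characters for generic and subgeneric highest weights.
\end{abstract}

\section{Introduction}

At special values of its parameters an algebra can acquire a large center, which then organizes its representation theory. This happens for quantum groups at roots of unity \cite{DK} and for affine Lie algebras at the critical level \cite{FF1}. A description of such a center has two parts: one has to construct central elements, and one has to show that there are no others.

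The deformed $W$-algebra $\W_{q,t}$ of $\mathfrak{sl}_N$ was introduced in \cite{SKAO} for $N=2$ and in \cite{FF2,AKOS} in general. At $q=1$ it is commutative and gives the Poisson algebra of \cite{FR}. For $N=2$ and $q$ a root of unity, Bouwknegt and Pilch \cite{BP1} found the center and studied the corresponding quotients of Verma modules. We know of no description of the center for $N\ge3$. The results on Verma modules in \cite{Neg,Oh} concern generic parameters, and the recent papers \cite{Ass,CS} work near the classical point.

In this paper we find the center for all $N$ and all $q,t$ such that $q/t$ is not a root of unity. It is trivial unless $q$ or $t$ is a root of unity. If $q$ has order $l$, it is isomorphic to $\W_{1,t^l}$, and the isomorphism respects Poisson brackets up to the factor $l^2$. We also decide exactly when the quotient of a Verma module by the central modes is irreducible, and we compute the irreducible characters in the first degenerate case. The new case is $N\geq 3$; for $N=2$ our results overlap with \cite{BP1}.

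The method comes from the work of Bershtein and Vargulevich \cite{BV}, which builds on \cite{Ug,BBT}. They start from the theorem of \cite{SKAO} that rectangular Macdonald functions are singular vectors, and pass to the limit $q,t\to-1$ in the statement of this theorem. In this way they obtain singular vectors of the $\mathcal N=1$ super Virasoro algebra. We pass to the limit in the same theorem, but only $q$ tends to a root of unity. The limiting vectors link infinitely many families of highest weights, and this bounds the center from above. The zeroth order of the limit of the currents supplies the central elements, and the first order supplies their bracket.

The answer has the same shape as at the critical level, and we borrow the words ``restricted'' and ``subgeneric'' from that theory \cite{AF}. We do not treat other Lie types, the case when $q/t$ is a root of unity, or the characters for more degenerate highest weights.

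The plan is the following. Section~\ref{sec:Mac} contains the facts we need about Macdonald functions. The algebra is defined in Section~\ref{sec:W}, and its Verma modules are discussed in Section~\ref{sec:Verma}. In Section~\ref{sec:limit} we take the limit and construct the central currents. The main result, Theorem~\ref{Th:center}, is stated and proved in Section~\ref{sec:center}. In Section~\ref{sec:det} we take the limit of the Kac determinant and compute characters.

\section{Macdonald symmetric functions}\label{sec:Mac}

Let $\mathsf p_n$ be the power sums and $P_\lambda(q,t)$ the Macdonald symmetric functions \cite[Ch.~VI]{Mac}. Put
\[
c_\lambda=\prod_{\square\in\lambda}\bigl(1-q^{\mathrm{arm}(\square)}t^{\mathrm{leg}(\square)+1}\bigr).
\]
The coefficients of $c_\lambda P_\lambda$ are polynomials in $q,t$, see e.g.\ \cite{HHL}. By \cite[Ch.~VI, (6.17)]{Mac}, the specialization $\mathsf p_n\mapsto(1-a^n)/(1-t^n)$ acts by
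\begin{equation}\label{eq:eval}
c_\lambda P_\lambda\longmapsto\prod_{(i,j)\in\lambda}\bigl(t^{i-1}-aq^{j-1}\bigr).
\end{equation}
We write $(r^s)$ for the partition with $s$ rows of length $r$. The function $P_{(1^s)}$ is the elementary symmetric function and does not depend on $q,t$.

\begin{lemma}\label{Lem:Mac}
Let $\zeta$ be a root of unity of order $l$, and let $t$ not be a root of unity. Then $P_{(r^s)}(q,t)$ has a limit as $q\to\zeta$. For $r<l$ this limit does not belong to the ideal $(\mathsf p_l,\mathsf p_{2l},\dots)$.
\end{lemma}
\begin{proof}
The limit exists because $c_\lambda\ne0$ at $q=\zeta$. The specialization with $a=\zeta$ kills the ideal. By \eqref{eq:eval} it sends $c_{(r^s)}P_{(r^s)}$ to $\prod_{i\le s,\,j\le r}(t^{i-1}-\zeta^j)$, which is nonzero for $r<l$.
\end{proof}

\section{Deformed $W$-algebra}\label{sec:W}

Throughout the paper $N\ge2$, $q,t\in\C^*$, and \emph{$p=q/t$ is not a root of unity}. We fix $p^{1/2}$ and put $\kappa_n=(1-q^n)(1-t^{-n})$. Let
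\[
A=\C[u_1^{\pm1},\dots,u_N^{\pm1}]/(u_1\cdots u_N-1),\qquad R=A^{S_N}=\C[e_1,\dots,e_{N-1}],
\]
where $e_k=e_k(u)$ are the elementary symmetric polynomials. The sign $\doteq$ means equality up to a nonzero factor that does not depend on $u$.

\subsection{Heisenberg algebra}

\begin{define}[\cite{AKOS,FF2}]
The Heisenberg algebra is generated over $A$ by $h^i_n$, $1\le i\le N$, $n\in\Z\setminus\{0\}$, with the relations $\sum_ip^{in}h^i_n=0$ and
\begin{equation}\label{eq:Heis}
[h^i_n,h^j_{-n}]=\frac{\kappa_n}{n}\Bigl(\epsilon_{ij}(p^n)-\frac{1-p^{(N-1)n}}{1-p^{Nn}}\Bigr),\qquad n>0 .
\end{equation}
Here $\epsilon_{ij}(y)$ equals $1$, $0$, $y^{-1}$ for $i<j$, $i=j$, $i>j$ respectively. The other commutators vanish, and $\deg h^i_n=n$.
\end{define}

For $1\le k\le N-1$ put $y^k_n=\sum_{a\le k}p^{n(a-(k+1)/2)}h^a_n$ and $b^k_n=h^k_n-h^{k+1}_n$. The $y^k_n$ form a basis of the generators of degree $n$, and for $n>0$
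\begin{equation}\label{eq:dual}
[y^k_n,b^{k'}_{-n}]=-\delta_{kk'}\,p^{n(k-1)/2}\,\kappa_n/n .
\end{equation}
So the modes of degrees $\pm n$ are paired nondegenerately if $\kappa_n\neq0$, and are central if $\kappa_n=0$.

Let $F=\bigoplus F_m$ and $F'=\bigoplus F'_m$ be the polynomial rings over $A$ in the negative and in the positive modes, graded by the level $m\ge0$. They are the left and right Fock modules, with vacuum vectors $\vac$ and $\covac$. Specialization of $u$ gives the module $F(u)$.

We complete the algebra in the usual way. An element of $\Hs_d$ is a normally ordered series $X=\sum_mX^{(m)}$ with $X^{(m)}\in F_{m-d}\otimes_AF'_m$, and $\Hs=\bigoplus_d\Hs_d$. Let $I_m$ consist of the series with $X^{(m')}=0$ for all $m'<m$. These subspaces define the topology on each $\Hs_d$. One has
\[
\Hs I_m\subset I_m,\qquad I_m\Hs_d\subset I_{m+d},\qquad \Hs_d\subset I_d .
\]
In particular, multiplication is continuous. If $\deg X\le0$ and $\deg X'=m\ge0$, then
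\begin{equation}\label{eq:symbol}
XX'\in I_m,\qquad (XX')^{(m)}=X\vac\otimes\covac X' .
\end{equation}

\subsection{Currents}

For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,N\}$ put
\[
\Lambda_i(z)=u_i:\!\exp\Bigl(\sum_{n\ne0}h^i_nz^{-n}\Bigr)\!:\,,\qquad
\Lambda_I(z)=\;:\!\prod_{a=1}^k\Lambda_{i_a}\bigl(p^{(k+1)/2-a}z\bigr)\!:\,,
\]
\begin{equation}\label{eq:Miura}
T^k(z)=\sum_{n\in\Z}T^k_nz^{-n}=\sum_{|I|=k}\Lambda_I(z).
\end{equation}
Note that $T^0=T^N=1$ and $T^k_0\vac=e_k\vac$.

\begin{define}
The deformed $W$-algebra $\W=\W_{q,t}$ is the direct sum over $d$ of the closures in $\Hs_d$ of the $\C$-spans of products of modes $T^k_n$ of total degree $d$.
\end{define}

The algebra does not change under $(q,t)\mapsto(t^{-1},q^{-1})$. The formulas $h^i_n\mapsto h^{N+1-i}_{-n}$, $u_i\mapsto u_{N+1-i}$ define an anti-involution $\theta$, and $\theta(T^k_n)=T^k_{-n}$.

Let $Y_k=\Lambda_{\{1,\dots,k\}}$. Define $f_{kk'}(x)\in1+x\C[[x]]$ by
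\[
f_{kk'}(w/z)Y_k(z)Y_{k'}(w)=\;:\!Y_k(z)Y_{k'}(w)\!:\,.
\]
The quadratic relations for all the currents were found by Odake \cite{Od}, see also \cite{Neg}. Their coefficients have poles only when $p$ is a root of unity. We use the following part of the statement.

\begin{theorem}[\cite{Od}]\label{Th:rel}
For $1\le k\le k'\le N-1$, every coefficient of
\[
f_{kk'}(w/z)T^k(z)T^{k'}(w)-f_{k'k}(z/w)T^{k'}(w)T^k(z)
\]
lies in the closed span of products of a mode of $T^{k-i}$ and a mode of $T^{k'+i}$, where $1\le i\le\min(k,N-k')$.
\end{theorem}

We also need the individual contractions. Put
\[
S(x)=\exp\sum_{n>0}\frac{\kappa_n}{n}x^n=\frac{(1-qx)(1-x/t)}{(1-x)(1-px)},\qquad
d_{IJ}(i)=|I\cap[1,i]|-|J\cap[1,i]| .
\]

\begin{lemma}\label{Lem:contr}
If $|I|=|J|=k$, then $f_{kk}(w/z)\Lambda_I(z)\Lambda_J(w)=S_{IJ}(w/z):\!\Lambda_I(z)\Lambda_J(w)\!:$, where
\[
S_{IJ}(x)=\prod_{i\in I\setminus J}S\bigl(p^{\,d_{IJ}(i)-1}x\bigr).
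\]
\end{lemma}
\begin{proof}
Put $y=p^n$. By \eqref{eq:Heis}, the coefficient of $\kappa_nx^n/n$ in the logarithm of the contraction is $\sum_{a,b}y^{a-b}\epsilon_{i_aj_b}(y)$ plus a term independent of $I,J$. Fix $i=i_a$ and let $\beta=|J\cap[1,i]|$. The sum $\sum_by^{-b}\epsilon_{ij_b}(y)$ equals $\sum_{b=2}^ky^{-b}$ if $i\in J$. If $i\notin J$, it has the additional term $y^{-\beta-1}$. It remains to note that $a-\beta=d_{IJ}(i)$.
\end{proof}

\section{Verma modules}\label{sec:Verma}

\subsection{Ordered monomials}

By a multipartition $\lambda$ we mean an $(N-1)$-tuple of partitions. Let $P(n)$ be the number of multipartitions of $n$. List the parts of $\lambda$ as $n_1\ge n_2\ge\cdots$, let $k_a$ be the component that contains $n_a$, and order equal parts by $k_a$. Put
\[
T_{-\lambda}=T^{k_1}_{-n_1}T^{k_2}_{-n_2}\cdots,\qquad T_\lambda=\theta(T_{-\lambda}),\qquad
T_0^a=(T^1_0)^{a_1}\cdots(T^{N-1}_0)^{a_{N-1}},\qquad e^a=\prod_k e_k^{a_k}.
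\]

Give $u_i$ the weight $N+1-2i$. The \emph{top part} of an element of $A$, $F$ or $F'$ is its component of greatest weight. The top part of $e_k$ is $v_k=u_1\cdots u_k$, of weight $k(N-k)$. Similarly, $Y_k$ is the only summand of greatest weight in $T^k$. Write
\[
Y_k(z)\vac=\xi^k(z)=\sum_{n\ge0}\xi^k_nz^n,\qquad \xi^k_0=v_k,\qquad \xi_\lambda=\prod_a\xi^{k_a}_{n_a}.
\]
The $\xi^k_n$ are algebraically independent over $\C$, and the monomials in $\xi^k_n/v_k$, $n\ge1$, form an $A$-basis of $F$. Let $\delta_n\in A$ be the determinant of the vectors $T_{-\lambda}\vac$, $|\lambda|=n$, in this basis. Define $\delta'_n$ in the same way from $\covac T_\lambda$ and $\covac Y_k(z)$.

Consider two monomials in the $\xi^k_n$ with the same level and the same number of factors of each type $k$. We call the first one \emph{higher} if its sum of squares of lower indices is larger.

\begin{lemma}\label{Lem:top}
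The top part of $T_{-\lambda}\vac$ is $\xi_\lambda$ plus a linear combination of higher monomials. The top parts of $\delta_n$ and $\delta'_n$ both equal $(v_1\cdots v_{N-1})^{L(n)}$, where $L(n)=\sum_{r,s\ge1}P(n-rs)$.
\end{lemma}
\begin{proof}
The top part is the coefficient of $\prod z_a^{n_a}$ in $\prod_{a<b}f_{k_ak_b}(z_b/z_a)^{-1}\prod_a\xi^{k_a}(z_a)$. Each term other than $\xi_\lambda$ is obtained by moving units from later indices to earlier ones. Since $n_1\ge n_2\ge\cdots$, this increases the sum of squares.

Hence the matrix of top parts is triangular. The exponent of $v_k$ in its determinant is the total number of parts in the $k$-th components of all $\lambda$. This number is $L(n)$, because $P(n-rs)$ of these components have at least $r$ parts equal to $s$. The computation in $F'$ is the mirror image of this one.
\end{proof}

\begin{proposition}\label{Prop:PBW}
Every $X\in\W_d$ is uniquely a series
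\begin{equation}\label{eq:PBW}
X=\sum c_{\lambda,a,\lambda'}\,T_{-\lambda}T_0^aT_{\lambda'},\qquad |\lambda'|-|\lambda|=d,\quad c_{\lambda,a,\lambda'}\in\C,
\end{equation}
with finitely many $a$ for each pair $\lambda,\lambda'$.
\end{proposition}
\begin{proof}
Let $m$ be the least value of $|\lambda'|$ in such a series. By \eqref{eq:symbol},
\begin{equation}\label{eq:lead}
X^{(m)}=\sum_{|\lambda'|=m}c_{\lambda,a,\lambda'}\,e^a\,T_{-\lambda}\vac\otimes\covac T_{\lambda'} .
\end{equation}
This is nonzero since all $\delta_n,\delta'_n$ are nonzero. Thus the coefficients with $|\lambda'|<m$ are determined by $X$ modulo $I_m$. This gives uniqueness, and it shows that the series \eqref{eq:PBW} form a closed subspace $\mathcal P$.

We show that each product $T^{k_1}_{n_1}\cdots T^{k_s}_{n_s}$ lies in $\mathcal P$, by induction on $\sum k_a(N-k_a)$. The products that appear in Theorem~\ref{Th:rel} have a smaller value of this sum, so we can discard them. Fix $m$. The product lies in $I_m$ as soon as one of the tails $n_a+\dots+n_s$ is at least $m$.

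Apply Theorem~\ref{Th:rel} to two adjacent factors that are in the wrong order. Modulo $\mathcal P+I_m$ we get finitely many products. In each of them either one tail has increased and the others are unchanged, or two factors with equal lower indices have been put in order. So the process stops, and the product lies in $\mathcal P+I_m$ for every $m$.
\end{proof}

In particular, $M=\W\vac\subset F$ is a free $R$-module with basis $T_{-\lambda}\vac$.

\begin{define}
The Verma module is $M(u)=M\otimes_R\C_u$, and $L(u)$ is its irreducible graded quotient. A nonzero vector is \emph{singular of weight $u$} if it is killed by all $T^k_n$, $n>0$, and $T^k_0$ acts on it by $e_k(u)$.
\end{define}

These modules depend only on the multiset $\{u_i\}$. The dimension of $L(u)_n$ is the rank at $u$ of the Shapovalov matrix $B_n=\bigl(\covac T_{\lambda'}T_{-\lambda}\vac\bigr)$, whose entries lie in $R$. If all $\kappa_m$ are nonzero, then $\det B_n\doteq\delta_n\delta'_n$ by \eqref{eq:dual}.

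\subsection{Singular vectors}

Assume that $t$ is not a root of unity. We embed symmetric functions into $F(u)$ by
\[
\mathsf p_n=\frac{n\,p^{n/2}}{1-t^{-n}}\,b^1_{-n}.
\]

\begin{theorem}[\cite{SKAO,AKOS}]\label{Th:sing}
Suppose that $q^ru_1=t^su_2$ and that $P_{(r^s)}$ has no pole at $(q,t)$. Then $\chi_{r,s}=P_{(r^s)}(q,t)\in F(u)$ is a singular vector of level $rs$ and weight
\begin{equation}\label{eq:uprime}
u'=(q^ru_1,\,q^{-r}u_2,\,u_3,\dots,u_N).
\end{equation}
\end{theorem}

For $N=2$ and generic $q,t$ this is proved in \cite{SKAO}. It is recalled in the present normalization in \cite[Sec.~5]{BV}, and the weight can be read from \cite[Sec.~7]{BV}. Other values of $q,t$ follow by continuity.

The case of general $N$ reduces to $N=2$. If $I$ contains both or neither of $1,2$, then $\Lambda_I$ commutes with all $b^1_n$. The other summands of \eqref{eq:Miura} split into pairs. Each pair is the $N=2$ current built from $b^1_n$, multiplied by an exponential that commutes with all $b^1_n$. Therefore $T^k(z)\chi_{r,s}$ has no negative powers of $z$. Its constant term is obtained from $e_k(u)\chi_{r,s}$ by replacing $u_1+u_2$ with $u'_1+u'_2$.

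The next formula is the Kac determinant; see \cite{BP1} for $N=2$ and \cite{BP2,Oh} for higher rank. We need a normalization that survives at roots of unity, so we include the classical argument.

\begin{proposition}\label{Prop:Kac}
For all $q,t$ we have
\begin{equation}\label{eq:Kac}
\delta_n\delta'_n\doteq\prod_{i\ne j}\ \prod_{r,s\ge1}(q^ru_i-t^su_j)^{P(n-rs)} .
\end{equation}
\end{proposition}
\begin{proof}
First let $q,t$ be multiplicatively independent, and use induction on $n$. Take a general point $u$ on a component of the hypersurface $q^ru_1=t^su_2$. The module $F(u)$ has the subquotient $L(u)$, and by Theorem~\ref{Th:sing} also $L(u')$, starting at level $rs$. Since $u'_1/u'_2=q^rt^s$, the induction hypothesis gives $\dim L(u')_{n-rs}=P(n-rs)$. Hence $B_n(u)$ has corank at least $P(n-rs)$.

As $\det B_n$ is symmetric in $u$, it is divisible by the right side of \eqref{eq:Kac}. By Lemma~\ref{Lem:top} the top parts of the two sides are proportional. So the quotient is an element of $R$ of weight zero, that is, a constant. The top parts also show that this constant is a monomial in $q,t$ up to sign. Both sides are regular in the parameters, so the identity holds for all $q,t$.
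\end{proof}

\section{Limit}\label{sec:limit}

Let $\zeta$ be a root of unity of order $l\ge2$, and let $t$ not be a root of unity. We put $q=\zeta e^\hbar$ and let $\hbar\to0$. All the formulas above are regular in this limit. Unless $\hbar$ is written explicitly, $q=\zeta$ in this section.

\subsection{Central currents}

At $q=\zeta$ the modes $h^i_{ln}$ are central. Since $p^l=t^{-l}$, the formulas
\[
\Fr(u_i)=u_i^l,\qquad \Fr(h^i_n)=l\,h^i_{ln}
\]
define a closed embedding of the commutative algebra $\Hs_{1,t^l}$ into the center of $\Hs_{\zeta,t}$. Here we take $p^{l/2}$ as the square root of $t^{-l}$. Put $Z^k_n=\Fr(T^k_n)$. This element has degree $ln$, and the current $Z^k(z)=\sum Z^k_nz^{-n}$ satisfies
\begin{equation}\label{eq:Z}
Z^k(z^l)=\sum_{|I|=k}:\!\prod_{a=1}^l\Lambda_I(\zeta^az)\!:\,.
\end{equation}
It is not clear from this formula that $Z^k_n$ belongs to $\W$. For $N=2$ the following construction is due to \cite{BP1}.

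\begin{theorem}\label{Th:Frob}
We have
\begin{equation}\label{eq:fusion}
Z^k(z^l)=\Bigl[\,\prod_{a<b}f_{kk}(z_b/z_a)\;T^k(z_1)\cdots T^k(z_l)\Bigr]_{z_a=\zeta^{-a}z}\,,
\end{equation}
and $Z^k_n\in\W_{\zeta,t}$. Consequently $\Fr(\W_{1,t^l})$ lies in the center of $\W_{\zeta,t}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lem:contr}, the expression in brackets equals
\begin{equation}\label{eq:sum}
\sum_{I_1,\dots,I_l}\ \prod_{a<b}S_{I_aI_b}(z_b/z_a):\!\Lambda_{I_1}(z_1)\cdots\Lambda_{I_l}(z_l)\!:\,.
\end{equation}
The poles of $S_{IJ}$ lie in $p^{\Z}$, and this set contains no root of unity other than $1$. So every term is regular at $z_a=\zeta^{-a}z$.

The function $d_{IJ}$ vanishes at $0$ and $N$, and it increases by one exactly at the points of $I\setminus J$. If it takes a positive value, then $S_{IJ}(x)$ contains the factor $S(x)$, which vanishes at $x=q^{-1}$. If it takes a negative value, then $S_{IJ}(x)$ contains $S(x/p)$, which vanishes at $x=q$.

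At our point $z_{a+1}/z_a=q^{-1}$ and $z_l/z_1=q$. So in a nonzero term we have $d_{I_aI_{a+1}}\le0$ for all $a$, and $d_{I_1I_l}\ge0$. But $d_{I_1I_l}=\sum_ad_{I_aI_{a+1}}$. Hence $I_1=\dots=I_l$. Since $S_{II}=1$, we obtain \eqref{eq:Z}.

Now let $D(x)$ be a common denominator of the $S_{IJ}$ with roots in $p^\Z$. Multiply the expression in brackets by $\prod_{a<b}D(z_b/z_a)$, and denote the coefficient of $\prod z_a^{-n_a}$ by $\Phi_{n_1,\dots,n_l}$. It is a convergent sum of products of modes, so it lies in $\W$. By \eqref{eq:sum}, it tends to zero as $\max n_a\to\infty$. Therefore each coefficient of the result of the substitution is a convergent sum of the $\Phi_{n_1,\dots,n_l}$. Finally, $D(\zeta^{a-b})\ne0$ for $1\le a<b\le l$.
\end{proof}

The first order in $\hbar$ gives a Poisson bracket on the center of $\Hs$, as in \cite{DK}. Namely, $[\tilde X,\tilde X']=\hbar\{X,X'\}+O(\hbar^2)$ for any lifts of central elements $X,X'$. For $\zeta=1$ this is the bracket of \cite{FR}, up to normalization.

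\begin{proposition}\label{Prop:Poisson}
We have $\{\Fr X,\Fr X'\}=l^2\Fr\{X,X'\}$.
\end{proposition}
\begin{proof}
Both brackets are continuous biderivations that vanish on the $u_i$, so it suffices to consider the modes. The expression in parentheses in \eqref{eq:Heis} has the same limit for the mode $ln$ at $(\zeta,t)$ and for the mode $n$ at $(1,t^l)$. In both cases the factor in front of it is $-\hbar(1-t^{-ln})+O(\hbar^2)$. The factor $l^2$ comes from the definition of $\Fr$.
\end{proof}

\subsection{Restricted modules}

Call a multipartition \emph{regular} if no part is repeated $l$ or more times in one component. Every $\lambda$ is uniquely the union of a regular $\nu$ and $l$ copies of some $\mu$. Put
\[
E_{-\lambda}=Z_{-\mu}T_{-\nu},\qquad E_\lambda=\theta(E_{-\lambda})=T_\nu Z_\mu .
\]

\begin{lemma}\label{Lem:free}
The vectors $E_{-\lambda}\vac$ form an $R$-basis of $M$. Proposition~\ref{Prop:PBW} remains true with $T_{-\lambda},T_{\lambda'}$ replaced by $E_{-\lambda},E_{\lambda'}$.
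\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:top}, the top parts of the vectors $e^aT_{-\lambda}\vac$ form a basis of the polynomial ring $\C[\xi]=\C[\xi^k_n]_{n\geq0}$. So the top part of any element of $M$ lies in $\C[\xi]$, and in particular has nonnegative weight.

The modes $h^i_{ln}$, $n>0$, act on $F$ by zero. Thus $Z^k_{-n}$ acts as multiplication by a polynomial. Its top part is the coefficient of $z^{ln}$ in $\prod_a\xi^k(\zeta^az)$, which is $\pm(\xi^k_n)^l$ plus higher monomials. Hence the top part of $E_{-\lambda}\vac$ is $\pm\xi_\lambda$ plus higher monomials. So the top parts of the vectors $e^aE_{-\lambda}\vac\in M$ also form a basis of $\C[\xi]$. Induction on the weight gives the first claim.

Applying $\theta$, we see that the $\covac E_\lambda$ form an $R$-basis of $\covac\W$. By \eqref{eq:symbol}, the element \eqref{eq:lead} is then the leading term of a unique combination of the $E_{-\lambda}T_0^aE_{\lambda'}$ with $|\lambda'|=m$. We subtract this combination and continue with $m+1$.
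\end{proof}

Let $\bar F$ and $\bar F'$ be the quotients of $F$ and $F'$ by all the modes $h^i_{ln}$. On $\bar F$ the element $Z^k_n$ acts by zero for $n\ne0$, and $Z^k_0$ acts by $e_k(u^l)$. By \eqref{eq:dual}, the pairing of $\bar F'$ and $\bar F$ is nondegenerate. Put
\[
\mathsf P(x)=\sum_nP(n)x^n,\qquad \bar{\mathsf P}(x)=\sum_n\bar P(n)x^n=\frac{\mathsf P(x)}{\mathsf P(x^l)}=\prod_{l\nmid n}\frac1{(1-x^n)^{N-1}} .
\]
Then $\bar P(n)$ is both the rank of $\bar F_n$ and the number of regular multipartitions of $n$. Let $\bar\delta_n$ and $\bar\delta'_n$ be the determinants of the images of $T_{-\nu}\vac$ in $\bar F_n$ and of $\covac T_\nu$ in $\bar F'_n$, for regular $\nu$. Let $\delta^{\rm cl}_n$ be the determinant $\delta_n$ for the parameters $(1,t^l)$.

\begin{lemma}\label{Lem:factor}
We have
\[
\delta_n\doteq\prod_{a+lb=n}\bar\delta_a^{\,P(b)}\,\Fr(\delta^{\rm cl}_b)^{\bar P(a)},
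\]
and the same holds for the primed determinants. In particular, $\bar\delta_n\ne0$ and $\bar\delta'_n\ne0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:free}, we can compute $\delta_n$ up to a constant from the vectors $E_{-\lambda}\vac$. Write $F=A[h^i_{-lm}]\otimes_A\bar F$ and filter it by the level in the first factor. The vector $E_{-\lambda}\vac$ equals $Z_{-\mu}\vac\otimes\overline{T_{-\nu}\vac}$ plus terms of greater level in the first factor. So the matrix is block triangular. The block with $|\mu|=b$, $|\nu|=a$ is the tensor product of the matrices that define $\Fr(\delta^{\rm cl}_b)$ and $\bar\delta_a$. The argument for $F'$ is the same.
\end{proof}

Now we take the limit of Theorem~\ref{Th:sing}. Lemma~\ref{Lem:Mac} shows that the limit exists and survives in the quotient, which gives the following statement.

\begin{proposition}\label{Prop:singlim}
Let $1\le r<l$, $s\ge1$ and $\zeta^ru_1=t^su_2$. Then $\bar F(u)$ contains a singular vector of level $rs$ and weight $u'=(\zeta^ru_1,\zeta^{-r}u_2,u_3,\dots,u_N)$.
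\end{proposition}

\section{The center}\label{sec:center}

We can now state the main theorem.

\begin{theorem}\label{Th:center}
Let $N\ge2$, and let $q/t$ not be a root of unity.
\begin{enumerate}
\item If $q$ is a root of unity of order $l$, then the center of $\W_{q,t}$ is $\Fr(\W_{1,t^l})$. In other words, every homogeneous central element is uniquely a convergent series
\[
\sum_{\mu,\mu'}Z_{-\mu}\,G_{\mu\mu'}(Z^1_0,\dots,Z^{N-1}_0)\,Z_{\mu'},
\]
where the $G_{\mu\mu'}$ are polynomials.
\item If neither $q$ nor $t$ is a root of unity, then the center of $\W_{q,t}$ is $\C$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case when $t$ is a root of unity follows from the symmetry $(q,t)\mapsto(t^{-1},q^{-1})$. So the theorem covers all parameters under our standing assumption. In the first case, Lemma~\ref{Lem:free} shows that every Verma module is free over $\C[Z^k_{-n}]_{n>0}$, and Proposition~\ref{Prop:Poisson} describes the bracket on the center.
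\end{remark}

\begin{example}\label{Ex:fermion}
Let $N=2$ and $q=-1$, and put $x=w/z$. The contractions of $\Lambda_i(z)\Lambda_i(w)$, $\Lambda_1(z)\Lambda_2(w)$ and $\Lambda_2(z)\Lambda_1(w)$ are
\[
\frac{1-x}{1+x},\qquad\frac{1-x/t}{1+x/t},\qquad\frac{1-tx}{1+tx}.
\]
Omitting the upper index and setting $Z_j=0$ for $j\notin\Z$, we get
\[
T_nT_m+T_mT_n=2(-1)^m\bigl(Z_{(n+m)/2}+(t^m+t^{-m})\delta_{n+m,0}\bigr).
\]
Thus $T(z)$ is a fermion whose anticommutators lie in the center. This should be compared with the fermion that appears in \cite{BV} in the zeroth order of the limit $q,t\to-1$.
\end{example}

\begin{example}
Let $N=3$ and let $q$ have order $l\ge2$. The elements $Z^1_0$ and $Z^2_0$ act on $L(u)$ by $\sum u_i^l$ and $\sum u_i^{-l}$. By the theorem, two modules $L(u)$ and $L(\tilde u)$ have the same central character exactly when the multisets $\{u_i^l\}$ and $\{\tilde u_i^l\}$ coincide. For instance, no central element acts on all $L(u)$ by $u_1+u_2+u_3$.
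\end{example}

\subsection{Proof of Theorem \ref{Th:center}}

For $q=1$ there is nothing to prove, so let $q=\zeta$ have order $l\ge2$. By Theorem~\ref{Th:Frob}, we only have to show that each homogeneous central element lies in $\Fr(\W_{1,t^l})$. The uniqueness of the series is Proposition~\ref{Prop:PBW} for $\W_{1,t^l}$.

By Lemma~\ref{Lem:free}, every homogeneous $X\in\W$ has a unique expansion
\begin{equation}\label{eq:expand}
X=\sum_{\mu,\mu'}Z_{-\mu}Z_{\mu'}X_{\mu\mu'},
\end{equation}
where each $X_{\mu\mu'}$ is a series in the monomials $T_{-\nu}T_0^aT_{\nu'}$ with $\nu,\nu'$ regular. The maps $X\mapsto X_{\mu\mu'}$ are continuous. The elements $X$ and $X_{\varnothing\varnothing}$ act on $\bar F$ in the same way.

Let $K$ be the field of fractions of $A$. By Lemma~\ref{Lem:factor}, the vectors $T_{-\nu}\vac$ and $\covac T_\nu$, for regular $\nu$, are bases of $\bar F\otimes K$ and $\bar F'\otimes K$. These two spaces are paired nondegenerately.

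\begin{lemma}\label{Lem:faithful}
If a homogeneous $X\in\W$ acts on $\bar F$ by zero, then $X_{\varnothing\varnothing}=0$.
\end{lemma}
\begin{proof}
Otherwise let $m$ be the least value of $|\nu'|$ in $X_{\varnothing\varnothing}$. Then $X$ acts on $\bar F_m$ as
\[
\sum_{|\nu'|=m}g_{\nu\nu'}\,T_{-\nu}\vac\covac T_{\nu'},
\]
where the $g_{\nu\nu'}\in R$ are not all zero. This operator is nonzero.
\end{proof}

\begin{lemma}\label{Lem:scalar}
Suppose that a homogeneous $X\in\W$ commutes on $\bar F$ with all the modes $T^k_n$. Then there is a polynomial $G$ such that $X$ acts on $\bar F$ as $G(Z^1_0,\dots,Z^{N-1}_0)$. If $\deg X\neq0$, one can take $G=0$.
\end{lemma}
\begin{proof}
The vector $X\vac\in\bar F$ is killed by the positive modes. So it is orthogonal to all $\covac T_\nu$ with $\nu\ne\varnothing$, and therefore $X\vac=g\vac$ for some $g\in A$. The vacuum generates $\bar F\otimes K$, so $X$ acts on $\bar F$ as the scalar $g$. If $\deg X\ne0$, then $g=0$.

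Let $\deg X=0$, and let $\sum c_aT_0^a$ be the part of \eqref{eq:PBW} with $\lambda=\lambda'=\varnothing$. Then $g=\sum c_ae^a\in R$, and $X$ acts by $g(u')$ on any singular vector of weight $u'$. Apply this to the vector of Proposition~\ref{Prop:singlim} with $r=1$. We get
\begin{equation}\label{eq:link}
g(u_1,u_2,u_3,\dots)=g(\zeta u_1,\zeta^{-1}u_2,u_3,\dots)
\end{equation}
on the hypersurface $\zeta u_1=t^su_2$, for every $s\ge1$. These hypersurfaces are distinct because $t$ is not a root of unity. Hence \eqref{eq:link} holds identically.

Since $g$ is symmetric, the exponents of $u_1,\dots,u_N$ in each of its monomials are congruent to one another modulo $l$. As $u_1\cdots u_N=1$, it follows that $g$ is a symmetric Laurent polynomial in $u_1^l,\dots,u_N^l$. So it is a polynomial in the $e_k(u^l)$, which are the values of $Z^k_0$ on $\bar F$.
\end{proof}

Now let $X\ne0$ be central of degree $d$. In \eqref{eq:expand} choose a nonzero $X_{\mu\mu'}$ with $|\mu|+|\mu'|$ minimal. For any mode $T$ we have
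\[
0=[T,X]=\sum_{\rho,\rho'}Z_{-\rho}Z_{\rho'}[T,X_{\rho\rho'}] .
\]
Expand each commutator as in \eqref{eq:expand}. By minimality, the $(\mu,\mu')$-component of the right side is $[T,X_{\mu\mu'}]_{\varnothing\varnothing}$. So this element vanishes, and $X_{\mu\mu'}$ commutes with $T$ on $\bar F$.

By Lemmas~\ref{Lem:faithful} and~\ref{Lem:scalar}, $X_{\mu\mu'}$ has degree zero and equals $G(Z_0)_{\varnothing\varnothing}$ for some polynomial $G$. Subtract the central element $Z_{-\mu}G(Z_0)Z_{\mu'}$ from $X$. This removes the $(\mu,\mu')$-component. Any other component that changes has a greater value of $|\mu|+|\mu'|$.

Repeat this step. Only finitely many pairs have a given value of $|\mu|+|\mu'|$, and all the subtracted terms satisfy $l(|\mu'|-|\mu|)=d$. So if the process is infinite, then $|\mu'|\to\infty$ and the series of subtracted terms converges. Its sum has the same components as $X$, hence it equals $X$. This proves the first part.

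For the second part we use $F$ in place of $\bar F$ and regard all multipartitions as regular. The determinants are nonzero by Lemma~\ref{Lem:top}, and the pairing is nondegenerate. So a homogeneous central element acts on $F$ by a scalar $g\in R$, and it is determined by this scalar. Theorem~\ref{Th:sing} with $r=1$ gives \eqref{eq:link} with $q$ in place of $\zeta$. Since $q$ is not a root of unity, $g$ is constant.~$\square$

\section{Limit of the Kac determinant}\label{sec:det}

In this section again $q=\zeta$ has order $l\ge2$ and $t$ is not a root of unity. The \emph{restricted Verma module} is
\[
\bar M(u)=M(u)\Big/\sum_{k,\ n>0}Z^k_{-n}M(u).
\]
By Lemma~\ref{Lem:free}, it has the basis $T_{-\nu}\vac$ with $\nu$ regular, so its character is $\bar{\mathsf P}(x)$ for every $u$. The Shapovalov form descends to $\bar M(u)$. We denote its matrix at level $n$ by $\bar B_n$.

\begin{theorem}\label{Th:det}
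We have
\[
\det\bar B_n\doteq\prod_{i\ne j}\ \prod_{r=1}^{l-1}\ \prod_{s\ge1}(\zeta^ru_i-t^su_j)^{m_{r,s}(n)},\qquad
\sum_nm_{r,s}(n)x^n=\bar{\mathsf P}(x)\,\frac{x^{rs}-x^{ls}}{1-x^{ls}} .
\]
\end{theorem}
\begin{proof}
The pairing of $\bar F'$ and $\bar F$ is nondegenerate and does not depend on $u$, so $\det\bar B_n\doteq\bar\delta_n\bar\delta'_n$. By Lemma~\ref{Lem:factor} this divides $\delta_n\delta'_n$. By \eqref{eq:Kac} it can therefore vanish only on the hypersurfaces $\zeta^ru_i=t^su_j$ with $1\le r\le l$. These hypersurfaces have no common components.

Fix a component of one of them. We record orders of vanishing along it by generating series in the level. Formula \eqref{eq:Kac} at $(\zeta,t)$ gives the series $\mathsf P(x)\,x^{rs}/(1-x^{ls})$. At $(1,t^l)$, after applying $\Fr$ and multiplying the level by $l$, it gives $\mathsf P(x^l)\,x^{ls}/(1-x^{ls})$. If $m(x)$ is the series for $\det\bar B_n$, then Lemma~\ref{Lem:factor} says that
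\[
\mathsf P(x)\frac{x^{rs}}{1-x^{ls}}=m(x)\,\mathsf P(x^l)+\bar{\mathsf P}(x)\,\mathsf P(x^l)\frac{x^{ls}}{1-x^{ls}} .
\]
Dividing by $\mathsf P(x^l)$ gives the stated formula for $m(x)$. For $r=l$ we get $m(x)=0$.
\end{proof}

For $N=l=2$ the two factors with a given $s$ combine to $u_1^2+u_2^2+t^s+t^{-s}$. This agrees with the anticommutator of $T_s$ and $T_{-s}$ in Example~\ref{Ex:fermion}.

Since $m_{r,s}(rs)=1$, we obtain an analog of the Kac--Kazhdan character formula \cite{KK}, together with its exact range of validity.

\begin{corollary}\label{Cor:KK}
The module $\bar M(u)$ is irreducible, that is, $\ch L(u)=\prod_{l\nmid n}(1-x^n)^{1-N}$, if and only if $\zeta^ru_i\ne t^su_j$ for all $i\ne j$, $1\le r<l$ and $s\ge1$.
\end{corollary}

We call $u$ \emph{subgeneric} if $(u_i/u_j)^l\in t^{l\Z}$ for exactly one unordered pair $\{i,j\}$.

\begin{theorem}\label{Th:char}
Let $u$ be subgeneric, and let $\zeta^ru_i=t^su_j$ with $i\neq j$, $1\le r<l$ and $s\ge1$. Then
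\[
\ch L(u)=\frac{1-x^{rs}}{1-x^{ls}}\ \prod_{l\nmid n}\frac1{(1-x^n)^{N-1}} .
\]
\end{theorem}
\begin{proof}
We may assume that $(i,j)=(1,2)$. Exactly one factor in Theorem~\ref{Th:det} vanishes at $u$, and it vanishes to first order. So the corank of $\bar B_n(u)$ is at most $m_{r,s}(n)$. The weight $u'$ of Proposition~\ref{Prop:singlim} is also subgeneric, and it satisfies $\zeta^{l-r}u'_1=t^su'_2$. Therefore, coefficient by coefficient,
\[
\ch L(u)\ge\bar{\mathsf P}(x)\frac{1-x^{rs}}{1-x^{ls}},\qquad
\ch L(u')\ge\bar{\mathsf P}(x)\frac{1-x^{(l-r)s}}{1-x^{ls}} .
\]
These bounds add up to $\ch L(u)+x^{rs}\ch L(u')\ge\bar{\mathsf P}(x)$.

On the other hand, by Proposition~\ref{Prop:singlim} the module $\bar F(u)$ has the subquotients $L(u)$ and $L(u')$, the second starting at level $rs$. This gives the opposite inequality. Hence both bounds are equalities.
\end{proof}

For $N=2$, Corollary~\ref{Cor:KK} and Theorem~\ref{Th:char} cover every highest weight. For $N\ge3$ the remaining characters are not determined here.

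\begin{thebibliography}{SKAO}

\bibitem[AF]{AF} T.~Arakawa, P.~Fiebig, On the restricted Verma modules at the critical level, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[As]{Ass} H.~Assakaf, Fundamental fields in the deformed $W$-algebras, arXiv:2604.09471.

\bibitem[AKOS]{AKOS} H.~Awata, H.~Kubo, S.~Odake, J.~Shiraishi, Quantum $W_N$ algebras and Macdonald polynomials, Comm. Math. Phys. 179 (1996).

\bibitem[BBT]{BBT} A.~Belavin, M.~Bershtein, G.~Tarnopolsky, Bases in coset conformal field theory from AGT correspondence and Macdonald polynomials at the roots of unity, arXiv:1211.2788.

\bibitem[BV]{BV} M.~Bershtein, A.~Vargulevich, NSR singular vectors from Uglov polynomials, arXiv preprint (2022).

\bibitem[BP1]{BP1} P.~Bouwknegt, K.~Pilch, The deformed Virasoro algebra at roots of unity, Comm. Math. Phys. 196 (1998).

\bibitem[BP2]{BP2} P.~Bouwknegt, K.~Pilch, On deformed $W$-algebras and quantum affine algebras, Adv. Theor. Math. Phys. 2 (1998).

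\bibitem[CS]{CS} D.~J.~Choi, U.~R.~Suh, Poisson structures of deformed $W$-algebras and classical $W$-algebras in type $A$, arXiv:2606.21150.

\bibitem[DK]{DK} C.~De~Concini, V.~Kac, Representations of quantum groups at roots of 1, Progr. Math. 92, Birkh\"auser (1990).

\bibitem[FF1]{FF1} B.~Feigin, E.~Frenkel, Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras, Int. J. Mod. Phys. A 7, Suppl. 1A (1992).

\bibitem[FF2]{FF2} B.~Feigin, E.~Frenkel, Quantum $W$-algebras and elliptic algebras, Comm. Math. Phys. 178 (1996).

\bibitem[FR]{FR} E.~Frenkel, N.~Reshetikhin, Quantum affine algebras and deformations of the Virasoro and $W$-algebras, Comm. Math. Phys. 178 (1996).

\bibitem[HHL]{HHL} J.~Haglund, M.~Haiman, N.~Loehr, A combinatorial formula for Macdonald polynomials, J. Amer. Math. Soc. 18 (2005).

\bibitem[KK]{KK} V.~Kac, D.~Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979).

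\bibitem[Ma]{Mac} I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press (1995).

\bibitem[Ne]{Neg} A.~Negu\c{t}, The $q$-AGT-W relations via shuffle algebras, Comm. Math. Phys. 358 (2018).

\bibitem[Od]{Od} S.~Odake, Comments on the deformed $W_N$ algebra, Int. J. Mod. Phys. B 16 (2002).

\bibitem[Oh]{Oh} Y.~Ohkubo, Kac determinant and singular vector of the level $N$ representation of Ding--Iohara--Miki algebra, Lett. Math. Phys. 109 (2019).

\bibitem[SKAO]{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata, S.~Odake, A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions, Lett. Math. Phys. 38 (1996).

\bibitem[Ug]{Ug} D.~Uglov, Yangian Gelfand--Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero--Sutherland model, Comm. Math. Phys. 191 (1998).

\end{thebibliography}

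\end{document}
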